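# Exact spectral supersaturation for the bowtie in the quadratic range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Li and Lin determined the minimum number of bowties in an $n$-vertex graph whose spectral radius is at least that of the bipartite Turán graph plus $q$ disjoint edges, for $q\le\delta\sqrt n$. They conjectured that their result holds for all $q\le\lfloor (n+1)/4\rfloor$. We prove this conjecture as a special case of a theorem for all $2\le q\le\delta n^2$. In that range we determine the exact minimum number of bowties, and all extremal graphs, under the weaker hypothesis $\lambda(G)\ge\frac2n(\lfloor n^2/4\rfloor+q)$. We also show that for every friendship graph the spectral and edge supersaturation problems have the same extremal graphs when $q\le\delta n$.

## 1. Introduction

The friendship graph $F_t$ consists of $t$ triangles sharing one vertex, its *centre*. The graph $F_2$ is the *bowtie*. We write $\tau(G)$ for the number of bowties in $G$ and $\lambda(G)$ for the adjacency spectral radius. Let $Y_{n,q}$ be obtained from the Turán graph $T_{n,2}$ by adding $q$ disjoint edges to a largest part. It exists exactly when $q\le\lfloor (n+1)/4\rfloor$.

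### Previous results

It is known that $\mathrm{ex}(n,F_2)=\lfloor n^2/4\rfloor+1$ for $n\ge5$ (see [3, 6]). The spectral Turán problem for $F_t$ was treated in [2], and for the bowtie in [8].

Kang, Makai and Pikhurko [6] studied graphs with $\lfloor n^2/4\rfloor+q$ *edges*, where $2\le q\le\delta n^2$. They proved that those with the fewest bowties contain $T_{n,2}$, and found the minimum asymptotically.

Li, Feng and Peng [7] conjectured that, for $q\ge 2$ and large $n$,
$$\lambda(G)\ge\lambda(Y_{n,q})\quad\Longrightarrow\quad\tau(G)\ge\binom q2\Big\lfloor\frac n2\Big\rfloor,$$
with equality only for $Y_{n,q}$. They proved the case $q=2$. The best previous result that we know of is due to Fang, Li and Lin [4, Theorem 1.3], who proved this for $2\le q\le\delta\sqrt n$. They conjectured [4, Conjecture 5.1] that it holds for all $2\le q\le\lfloor(n+1)/4\rfloor$.

For colour-critical graphs, the analogous statement fails beyond order $\sqrt n$ [5]. The exact thresholds for cliques and odd cycles were found in [1, 12]. We show that the bowtie has no such barrier.

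### New results

Put
$$\rho(n,q)=\frac2n\Big(\Big\lfloor\frac{n^2}4\Big\rfloor+q\Big).$$
Since $\lambda\ge 2e/n$ for every graph, each of the conditions $e(G)\ge\lfloor n^2/4\rfloor+q$ and $\lambda(G)\ge\lambda(Y_{n,q})$ implies $\lambda(G)\ge\rho(n,q)$.

For $z>0$ and $e\ge0$, let $p(z,e)=2ej-z\binom{j+1}2$, where $j=\lfloor 2e/z\rfloor$. For $a+b=n$ define
$$\Phi(a,b;e_1,e_2)=b\binom{e_1}2+a\binom{e_2}2+2(n-4)e_1e_2+b(b-2)\,p(a,e_1)+a(a-2)\,p(b,e_2),$$
and let
$$h(n,q)=\min_{e_1+e_2=q}\Phi\big(\lceil n/2\rceil,\lfloor n/2\rfloor;e_1,e_2\big),\tag{1}$$
where $e_1,e_2$ range over nonnegative integers. A graph is *nearly regular* if its degrees differ by at most one. We write $\vee$ for the join.

**Theorem 1.** *There is $\delta>0$ such that the following holds for all sufficiently large $n$ and all integers $2\le q\le\delta n^2$. Every $n$-vertex graph $G$ with $\lambda(G)\ge\rho(n,q)$ satisfies*
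$$\tau(G)\ge h(n,q).$$
*Equality holds if and only if $G=H_1\vee H_2$, where $H_1,H_2$ are nearly regular triangle-free graphs on $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$ vertices whose numbers of edges attain the minimum in (1). Such graphs exist.*

Theorem 1 extends the range of [4] from $\delta\sqrt n$ to $\delta n^2$ and weakens the hypothesis. It also implies the structure theorem of [6], which our proof does not use. We do not compute $\delta$. Two explicit cases follow, the first of which is the conjecture of Fang, Li and Lin.

**Corollary 2.** *Let $n$ be sufficiently large and let $G$ have $n$ vertices.*

*(a) If $2\le q\le\lfloor(n+1)/4\rfloor$ and $\lambda(G)\ge\lambda(Y_{n,q})$, or merely $\lambda(G)\ge\rho(n,q)$, then $\tau(G)\ge\binom q2\lfloor n/2\rfloor$. Equality holds if and only if $G=Y_{n,q}$.*

*(b) If $4\mid n$ and $\lambda(G)\ge n/2+d$ for an integer $1\le d\le\delta n$, then*
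$$\tau(G)\ge\frac{n^2d}{32}\big((9n-32)d-4n+12\big).$$
*Equality holds if and only if $G$ is the join of two $d$-regular triangle-free graphs of order $n/2$.*

Part of the argument applies to all friendship graphs.

**Theorem 3.** *For every $t\ge2$ there is $\delta_t>0$ such that the following holds for sufficiently large $n$. Let $q$ be an integer with $\mathrm{ex}(n,F_t)-\lfloor n^2/4\rfloor<q\le\delta_tn$. Then the $n$-vertex graphs minimising the number of copies of $F_t$ subject to $\lambda(G)\ge\rho(n,q)$ are exactly those minimising it subject to $e(G)=\lfloor n^2/4\rfloor+q$.*

### Method and tools

A graph can have $\lambda>2e/n$ only by being irregular. We express both the spectral gain and the cost in bowties in terms of the degree variances and the imbalance of a maximum cut. For a minimiser, the gain turns out to be worth less than one edge, so integrality gives an exact result.

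We use three classical facts.

- **Triangle removal** [10]: a graph with $o(n^3)$ triangles can be made triangle-free by deleting $o(n^2)$ edges.
- **Nosal's inequality** [9]: a triangle-free graph satisfies $\lambda^2\le e$.
- **Erdős–Simonovits stability** [11]: a triangle-free graph with $n^2/4-o(n^2)$ edges differs from $T_{n,2}$ in $o(n^2)$ edges.

The count of bowties in a join and the use of nearly regular triangle-free graphs come from [6]. Lemma 5(ii) adapts an edge-exchange argument from that paper. Lemma 6 is a second-order perturbation bound, related to estimates for sparser perturbations in [1, 5, 12].

Throughout, $m=n/2$ and $k_0=\lceil m\rceil-m\in\{0,\frac12\}$. Thus $m\rho(n,q)=m^2-k_0^2+q$.

## 2. Bowties in joins

For integers $z,j$ we have
$$\binom z2=jz-\binom{j+1}2+\frac{(z-j)(z-j-1)}2.\tag{2}$$
Hence $p(a,e)$ is the minimum of $\sum\binom{z_i}2$ over sequences of $a$ nonnegative integers with sum $2e$. The minimum is attained exactly when the entries differ by at most one.

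We also have $p(z,e)=\max_{j\in\mathbb Z_{\ge0}}\big(2ej-z\binom{j+1}2\big)$. So $p$ is continuous, nondecreasing in $e$ and nonincreasing in $z$.

Take two sequences of nonnegative integers, of lengths $a,b\ge3$ with $a+b=n$, and with even sums $2e_1,2e_2$. Let $P_i$ be the sum of $\binom z2$ over the entries $z$ of the $i$th sequence, and put
$$\Psi=b\binom{e_1}2+a\binom{e_2}2+2(n-4)e_1e_2+b(b-2)P_1+a(a-2)P_2.$$
Then $\Psi\ge\Phi(a,b;e_1,e_2)$, with equality exactly when the entries within each sequence differ by at most one.

If these are the degree sequences of graphs $H_1,H_2$, then
$$\tau(H_1\vee H_2)\ge\Psi,\quad\text{with equality if }H_1,H_2\text{ are triangle-free}.\tag{3}$$
Indeed, $\Psi$ counts the bowties in which neither triangle lies inside a part. Two disjoint edges of $H_1$ give $b$ such bowties, and two adjacent edges give $b(b-1)$. The same holds for $H_2$ with $a$ in place of $b$. An edge of $H_1$ and an edge of $H_2$ give $2(a-2)+2(b-2)$.

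Let $d_i$ and $\sigma_i$ be the mean and the variance of the $i$th sequence. Define $k,d,s,\sigma,\beta$ by
$$a=m+k,\quad b=m-k,\quad d_1=d+s,\quad d_2=d-s,\quad \sigma=\sigma_1+\sigma_2,\quad\beta=e_1+e_2.$$
Then
$$\beta=md+ks,\qquad e_1-e_2=ms+kd.\tag{4}$$
Substituting $e_1=ad_1/2$ and $P_1=\frac a2(d_1^2-d_1+\sigma_1)$, and likewise for $e_2,P_2$, gives the identity
$$\frac{2\Psi}{ab}=\Big(\frac{9m}2-8\Big)d^2-(2m-3)d+\frac m2s^2+(b-2)\sigma_1+(a-2)\sigma_2-(3d-2)ks.\tag{5}$$

Finally, lowering a positive $e_i$ by one in (1) shows that, for large $n$,
$$h(n,q+1)\ge h(n,q)+q\lfloor m\rfloor.\tag{6}$$

**Lemma 4.** *If $a$ is large and $0\le e\le a^2/10$, there is a nearly regular triangle-free graph with $a$ vertices and $e$ edges.*

*Proof.* For even $a$, decompose $K_{a/2,a/2}$ into perfect matchings. Take some of them and part of one more.

For odd $a$, use the Cayley graph of $\mathbb Z_a$ with the sum-free connection set $\{i:a/3<i<2a/3\}$. It is triangle-free and splits into at least $a/6-1$ two-factors. The factor with differences $\pm(a-1)/2$ is a Hamilton cycle $C$. Write $e=ua+r$ with $0\le r<a$. Take $u$ of the other two-factors, together with $r$ edges of $C$ that form either a matching or the complement in $C$ of a matching. ∎

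So for large $n$ and $q\le n^2/50$, the graphs described in Theorem 1 exist. They satisfy $\lambda\ge\rho(n,q)$, and by (3) they have exactly $h(n,q)$ bowties.

*Proof of Corollary 2 from Theorem 1.* (a) Let $a=\lceil m\rceil$, $b=\lfloor m\rfloor$ and $e_1+e_2=q$. As $2q\le a$, we have $p(a,e_1)=0$, so
$$\Phi-b\binom q2=(a-b)\binom{e_2}2+(2n-8-b)e_1e_2+a(a-2)p(b,e_2).$$
This is nonnegative, and it vanishes exactly when all $q$ edges lie in a largest part. Near-regularity then forces them to form a matching.

(b) Take $q=md$. With $k=0$, the right side of (5) is smallest exactly when $s=\sigma=0$. This is attainable since $m$ is even, and it gives the stated value. ∎

## 3. The structure of a minimiser

We prove Theorems 1 and 3 by contradiction, along a sequence of counterexamples with $n\to\infty$ and $q=o(n^2)$ or $q=o(n)$, respectively. We pass to subsequences freely. Asymptotic notation refers to this sequence and is uniform over vertices and edges.

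Fix $t\ge2$ and let $N(G)$ be the number of copies of $F_t$. Let $G$ minimise $N$ subject to $\lambda(G)\ge\rho(n,q)$, where $1\le q=o(n^2)$. If the minimum is positive, $G$ is an *arbitrary* minimiser. If it is zero, choose a minimiser of largest spectral radius. Put $\lambda=\lambda(G)$. In either case:

**(P)** No $n$-vertex graph $G'$ satisfies both $\lambda(G')>\lambda$ and $N(G')\le\theta N(G)$ for some $\theta<1$.

Let $V_1,V_2$ be a maximum cut of $G$, with sizes $a\ge b$. Call an edge *inner* if it lies inside a part. Put $H_i=G[V_i]$ and $H=H_1\cup H_2$, and apply the notation of Section 2 to the degree sequences of $H_1,H_2$. In particular $\beta=e(H)$. Since $\lambda>m$, the graph $G$ is not bipartite, so $\beta\ge1$.

Let $D$ be the graph of *missing* pairs between $V_1$ and $V_2$. Put
$$\mu=e(D),\qquad \nu=\frac1n\sum_v\deg_D(v)^2,\qquad \ell=k-k_0\in\mathbb Z_{\ge0}.$$

We use two operations.

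**Deletion.** Suppose a graph with a given bipartition has at most $\beta$ inner edges. Every copy of $F_t$ contains an inner edge. So by greedily deleting at most $r$ inner edges, we can multiply $N$ by at most $(1-1/\beta)^r$.

**Replacement.** Suppose $v\notin S$ and any $2t$ or fewer vertices of $S$ have at least $n/3$ common neighbours. Then changing the neighbourhood of $v$ to $S$ multiplies $N$ by at most $1+O(1/n)$. Indeed, in a copy through $v$ in the new graph, we can replace $v$ by any of at least $n/4$ vertices to get a copy in the old graph. Each old copy arises at most $2t+1$ times.

Let $A$ be the adjacency matrix of $G$. Let $\mathbf x\ge0$ be an eigenvector for $\lambda$ with $\|\mathbf x\|^2=n$.

**Lemma 5.**

*(i) We have $k=o(n)$, $\Delta(H)=o(n)$, $\Delta(D)=o(n)$, and $x_v=1+o(1)$ for every vertex $v$.*

*(ii) Every edge of $G$ lies in $O(\beta n^{2t-3})$ copies of $F_t$.*

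*Proof.* **Step 1: stability.** Comparing with $T_{n,2}$ plus any $q$ edges gives $N(G)=o(n^{2t+1})$. A vertex in $\Omega(n^2)$ triangles is the centre of $\Omega(n^{2t})$ copies of $F_t$. Hence $G$ has $o(n^3)$ triangles, and we can delete $o(n^2)$ edges to make it triangle-free.

This changes $A$ by $o(n)$ in operator norm, so by Nosal's inequality at least $m^2-o(n^2)$ edges remain. By stability, $G$ differs from $T_{n,2}$ in $o(n^2)$ edges. Therefore $\beta,\mu=o(n^2)$ and $k=o(n)$.

Thus $A$ is within $o(n)$ in operator norm of the adjacency matrix of $K_{a,b}$. It follows that $\lambda=m+o(n)$, that all other eigenvalues are at most $o(n)$, and that $\|(A-\lambda I)\mathbf 1\|=o(n^{3/2})$. Hence $\|\mathbf x-\mathbf 1\|=o(\sqrt n)$. Uniformly over sets $S$ and vertices $v$, we obtain
$$\sum_{u\in S}x_u=|S|+o(n),\qquad x_v=\frac{\deg_G(v)}m+o(1)\le2+o(1).\tag{7}$$

**Step 2: the minimum degree is at least $m-o(n)$.** Suppose that $\deg_G(v)\le(1-\varepsilon)m$ for a fixed $\varepsilon>0$. Since $\mu=o(n^2)$, there is a set $S\subseteq V_2\setminus\{v\}$ of $m-o(n)$ vertices, each with $D$-degree $o(n)$. Change the neighbourhood of $v$ to $S$ and put $v$ in $V_1$. Let $A'$ be the new adjacency matrix.

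Let $\mathbf x'$ be $\mathbf x$ with its $v$-entry changed to $1$. By the eigenvalue equation and (7),
$$\mathbf x'^{\mathsf T}(A'-\lambda I)\mathbf x'=-\lambda x_v^2+2\sum_{u\in S}x_u-\lambda\ge\varepsilon m-o(n).$$
Now apply Deletion with $r=\lfloor\varepsilon m/10\rfloor$. Each deleted edge lowers this form by at most $8+o(1)$, so the form stays positive. In total, $N$ is multiplied by at most $(1+O(1/n))(1-1/\beta)^r$. This is less than $1$ because $\beta=o(n^2)$, contradicting (P).

**Step 3: proof of (ii).** At least $n/4$ vertices of $V_1$ have $H$-degree at most $10\beta/n=o(n)$. Choose ten independent ones and add a perfect matching on them. If we also delete any one edge $f$ of $G$, then $\mathbf x^{\mathsf T}A\mathbf x$ increases by at least $10-8-o(1)>0$, by (7) and Step 2. By (P), $f$ lies in no more copies than the five new edges create.

Let $uw$ be a new edge. A bowtie through $uw$ consists of a triangle $uwz$ and a second triangle. Every triangle contains an inner edge, so there are $O(\beta n)$ triangles in all. Hence there are $O(\beta n)$ such bowties whose centre is neither $u$ nor $w$.

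At most $n\deg_H(u)+\beta+5=O(\beta)$ triangles contain $u$ and avoid $w$. So there are $O(\beta n)$ such bowties with centre $u$, and likewise with centre $w$.

Every copy of $F_t$ through $uw$ contains a bowtie through $uw$, and each bowtie has $O(n^{2t-4})$ extensions. This proves (ii).

**Step 4: proof of (i).** Suppose $\deg_H(v)\ge\varepsilon n$ for a fixed $\varepsilon>0$. As the cut is maximum, $v$ has at least $\varepsilon n$ neighbours in each part. So $v$ lies in at least $\varepsilon^2n^2-\mu$ triangles and is the centre of $\Omega(n^{2t})$ copies. Some edge at $v$ then lies in $\Omega(n^{2t-1})$ copies, contrary to (ii).

Hence $\Delta(H)=o(n)$. Step 2 now gives $\Delta(D)=o(n)$, and (7) gives $x_v=1+o(1)$. ∎

**Lemma 6.** *We have*
$$q\le md-\mu+k_0^2+\tfrac12\big(s^2+\sigma-k^2\big)+R,\tag{8}$$
*where $R=o(\sigma)+O(\nu+\sqrt{\nu\sigma})$. In particular, $R=o(\sigma+\mu)$.*

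*Proof.* Write $\mathbf x=\mathbf y+\mathbf z$, where $\mathbf y$ is constant on each part and $\mathbf z$ sums to zero on each part. By Lemma 5, the entries of $\mathbf y$ are $1+o(1)$.

On vectors that are constant on each part, the quadratic form of $A$ has the following matrix in the natural orthonormal basis:
$$\begin{pmatrix}d_1&c\\c&d_2\end{pmatrix},\qquad c=\frac{ab-\mu}{\sqrt{ab}}.$$
Hence $\mathbf y^{\mathsf T}A\mathbf y\le\lambda_0\|\mathbf y\|^2$, where $\lambda_0=d+\sqrt{c^2+s^2}$.

The adjacency matrix of $K_{a,b}$ annihilates $\mathbf z$, so $A\mathbf z=(A_H-A_D)\mathbf z$. Since $\Delta(H),\Delta(D)=o(n)$, we get $\mathbf z^{\mathsf T}A\mathbf z=o(n)\|\mathbf z\|^2$.

In $\mathbf z^{\mathsf T}A_H\mathbf y=\sum_v z_vy_v\deg_H(v)$, we may replace $\deg_H(v)$ by $\deg_H(v)-d_i$ for $v\in V_i$. Cauchy–Schwarz then gives
$$\mathbf z^{\mathsf T}A\mathbf y\le L\|\mathbf z\|,\qquad L=(1+o(1))\big(\sqrt{m\sigma}+\sqrt{n\nu}\big).$$
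Expanding $\lambda\|\mathbf x\|^2=\mathbf x^{\mathsf T}A\mathbf x$, we obtain
$$(\lambda-\lambda_0)\|\mathbf y\|^2\le2L\|\mathbf z\|-(m-o(n))\|\mathbf z\|^2\le(1+o(1))L^2/m.$$
Since $\|\mathbf y\|^2=(1+o(1))n$, this yields
$$m(\lambda-\lambda_0)\le(1+o(1))\big(\sqrt{\sigma/2}+\sqrt\nu\big)^2.$$

By the AM–GM inequality,
$$m\lambda_0\le md+\tfrac12(m^2+c^2+s^2)=m^2+md-\mu+\tfrac12(s^2-k^2)+\frac{\mu^2}{2ab}.$$
The last term is $O(\nu)$, since $(2\mu)^2\le n^2\nu$. Combining these bounds with $m\lambda\ge m^2-k_0^2+q$ gives (8). Finally, $\nu\le2\mu\Delta(D)/n=o(\mu)$. ∎

We will also use the following consequence of $k=\ell+k_0$ and $k_0\ge k_0^2$:
$$\tfrac12k^2-k_0^2\ \ge\ \ell-\tfrac12+\tfrac12(k-1)^2.\tag{9}$$

## 4. The range $q=o(n)$

### Proof of Theorem 3

Assume that $q=o(n)$ and $\lfloor n^2/4\rfloor+q>\mathrm{ex}(n,F_t)$. Then
$$N(G)\le N(Y_{n,q})=\binom qt\lfloor m\rfloor=o(n^{t+1}).$$

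By Lemma 5(i), each $t$-edge matching in $H_i$ is the set of inner edges of $\Omega(n)$ copies of $F_t$. If $e_i=\Omega(n)$, then $H_i$ has $\Omega(n^t)$ such matchings, because $\Delta(H)=o(n)$. Hence $\beta=o(n)$.

Similarly, each $t$-edge star in $H$ is the set of inner edges of $\Omega(n^t)$ copies, so $\sum_v\binom{\deg_H(v)}t=o(n)$. Since $z^2=O\big(z+\binom zt\big)$ for integers $z\ge0$, we get $\sum_v\deg_H(v)^2=o(n)$. Thus $d,s,\sigma=o(1)$, and (8) gives $\mu=o(n)$.

Call a vertex *free* if it meets no edge of $H\cup D$. All but $o(n)$ vertices are free. So Replacement applies whenever $S$ lies within one part.

We claim that $\deg_D(v)\le2\deg_H(v)+1$ for every $v$. If not, change the neighbourhood of $v$ to the opposite part, and then apply Deletion with $r=1$. We add at least $2(\deg_H(v)+1)$ edges and remove at most $\deg_H(v)+1$. Since all entries of $\mathbf x$ are $1+o(1)$, the spectral radius increases. But $N$ is multiplied by at most $(1+O(1/n))(1-1/\beta)<1$, contradicting (P).

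The claim gives $n\nu\le8\sum_v\deg_H(v)^2+4\mu=o(n)$, so $R=o(1)$. By (4), (8) and (9),
$$\beta-\mu-q\ \ge\ \tfrac12k^2-k_0^2-o(k+1)\ \ge\ \ell-\tfrac12-o(1).$$
By integrality, $\beta-\mu-q\ge\ell$.

Suppose $\ell\ge1$. Move $\ell$ free vertices from $V_1$ to $V_2$, one at a time, giving each the remaining vertices of $V_1$ as its neighbourhood. Then apply Deletion with $r=\ell$. The resulting graph $G'$ has at least
$$\lfloor n^2/4\rfloor+\beta-\mu-\ell\ge\lfloor n^2/4\rfloor+q$$
edges. So $\lambda(G')\ge\rho(n,q)$ and
$$0<N(G')\le\big((1+O(1/n))(1-1/\beta)\big)^\ell N(G).$$
The factor is less than $1$, which contradicts the minimality of $G$.

Therefore $\ell=0$ and $e(G)\ge\lfloor n^2/4\rfloor+q$. In particular $N(G)>0$, so $G$ was an arbitrary minimiser. If $G$ had more than $\lfloor n^2/4\rfloor+q$ edges, we could delete an edge of a copy of $F_t$ and keep $\lambda\ge\rho(n,q)$. Hence
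$$\ell=0,\qquad\beta=q+\mu.\tag{10}$$
So every spectral minimiser has exactly $\lfloor n^2/4\rfloor+q$ edges. Conversely, every graph with that many edges satisfies the spectral constraint. Theorem 3 follows. ∎

### Proof of Theorem 1 when $q=o(n)$

From now on $t=2$ and $q\ge2$. By Section 2, $\tau(G)\le h(n,q)$. It suffices to show that $G$ is one of the graphs described in Theorem 1.

By Lemma 5(i), an inner edge at $v$ lies in at least $(\deg_H(v)-1)n^2/5$ bowties. So Lemma 5(ii) gives, for every $q=o(n^2)$,
$$\Delta(H)\le1+O(\beta/n).\tag{11}$$

Now let $q=o(n)$. Then $\beta=o(n)$, so $H$ is a matching, and (10) holds. We count bowties by their pair of inner edges.

- A pair in the same part gives at least $b$ bowties in $H_1\vee H_2$. Each missing pair destroys at most $\beta$ of these bowties in total.
- A pair in different parts, with at most one missing pair between its two edges, gives at least $2(m-o(n))\ge b$ bowties in $G$. As $H$ is a matching, at most $\mu/2$ pairs in different parts fail this condition.

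Using $\beta=q+\mu$ and $q\ge2$, we get
$$\tau(G)\ge b\Big(\binom\beta2-\frac\mu2\Big)-\mu\beta\ge b\binom q2+\mu\beta\Big(\frac b2-1\Big).$$
Since $\tau(G)\le\tau(Y_{n,q})=b\binom q2$, we have $\mu=0$. So $G$ is a balanced join of two matchings with $q$ edges in total. By (3), $\tau(G)=\Phi(a,b;e_1,e_2)$, so $(e_1,e_2)$ attains the minimum in (1). ∎

## 5. Proof of Theorem 1 when $q=\Omega(n)$

If $\beta=o(n)$ along a subsequence, then (11) and (8) give $q=o(n)$. Hence $\beta=\Omega(n)$. By (4), (11) and Lemma 5,
$$\beta=(1+o(1))md,\qquad d=\Omega(1),\qquad d=o(m),\qquad\Delta(H)=O(d).$$
Any two edges of the same $H_i$ are the inner edges of $\Omega(n)$ bowties, so
$$\tau(G)=\Omega(\beta^2n).\tag{12}$$
In particular $\tau(G)>0$, and $G$ is an arbitrary minimiser.

### Step 1. At most one pair is missing

In $H_1\vee H_2$, each vertex lies in $O(md)$ triangles and each cross pair lies in $O(d)$ triangles. So each cross pair lies in $O(md^2)=o(m^2d)$ bowties. By (12), some inner edge lies in $\Omega(m^2d)$ bowties of $G$.

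If $\mu\ge2$, delete this edge and add two missing pairs. This lowers $\tau$, and by Lemma 5(i) it raises the spectral radius, contradicting (P). Hence, using (3),
$$\mu\le1,\qquad\tau(G)\ge\Psi-\mu\cdot o(m^2d).\tag{13}$$

### Step 2. The variances are almost minimal

Let $\{u\}$ be the fractional part of $u$, and let $\langle u\rangle$ be the distance from $u$ to the nearest integer. Put
$$\phi(u)=\{u\}(1-\{u\}),\qquad \omega(u)=2\langle u\rangle-\tfrac72\langle u\rangle^2\in\big[0,\tfrac27\big].$$
An integer sequence with mean $u$ has variance at least $\phi(u)$, with equality when its entries differ by at most one.

For all real $u,z$,
$$\tfrac12z^2+\phi(u+z)+\phi(u-z)\ge\omega(u),\quad\text{with equality iff }|z|=\langle u\rangle.\tag{14}$$
To see this, note that the left side is strictly concave in $z$ between consecutive points where $u+z$ or $u-z$ is an integer. At such a point it equals $\frac12z^2+\phi(2u)$, and $\phi(2u)=2\langle u\rangle-4\langle u\rangle^2$. The least value of $|z|$ at such a point is $\langle u\rangle$.

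Consequently
$$E:=\tfrac12s^2+\sigma-\omega(d)\ge0.$$

**Claim.** $k=O(1)$ and $E=o(1)$.

*Proof.* For $u\ge0$ define the continuous function
$$g(u)=m\big(\tfrac92u^2-2u+\omega(u)\big)-8u^2.$$
Let $j\ge0$ be an integer and $0<z<\frac12$. The bracket has derivative $9j+2z$ at $u=j+z$, and derivative $9j+5-2z$ at $u=j+1-z$. Both values lie in $[2u,9u]$. Hence $g(0)=0$ and, for $m\ge16$,
$$\tfrac m2(v^2-u^2)\le g(v)-g(u)\le\tfrac{9m}2(v^2-u^2)\qquad(0\le u\le v).\tag{15}$$
For any pair of sequences with $k\ge0$ and $d=\Omega(1)$, identity (5) gives
$$\frac{2\Psi}{ab}=g(d)+mE+O\big(d+(k+1)\sigma+dk|s|\big).\tag{16}$$

*An upper bound for $h(n,q)$.* Put $\hat d=q/m$, so that $\hat d=\Omega(1)$ and $\hat d=o(m)$. Take nearly constant sequences of lengths $\lceil m\rceil$ and $\lfloor m\rfloor$, with
$$e_1^*=\big\lfloor m(\hat d+\langle\hat d\rangle)/2\big\rfloor,\qquad e_2^*=q-e_1^*\ge0.$$
Their parameters satisfy $s^*=\langle\hat d\rangle+O(\hat d/m)$ and, by (4), $d^*=\hat d+O(1/m)$. Their variances are $\phi(d^*\pm s^*)$. Since $\phi$ and $\omega$ are Lipschitz, the equality case of (14) gives $E^*=O(\hat d/m)$. By (15) and (16),
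$$\frac{2h(n,q)}{m^2}\le g(\hat d)+O(\hat d).\tag{17}$$
In particular $h(n,q)=O(q^2n)$, so (12) gives
$$\beta=O(q).\tag{18}$$

Since $s^2+\sigma=O(E+1)$, inequality (8) gives a constant $C>0$ such that
$$\hat d\le d^+-\frac{k^2}{2m},\qquad\text{where }d^+=d+\frac{C(E+1)}m.$$
As $E=O(\Delta(H)^2)=O(d^2)$, we have $d^+=(1+o(1))d$. By (15),
$$g(d^+)-g(d)=O(d(E+1)),\qquad g(d^+)-g(\hat d)\ge dk^2/4.$$
So (17) becomes
$$\frac{2h(n,q)}{m^2}\le g(d)-\frac{dk^2}4+o(mE)+O(d).\tag{19}$$

*A lower bound for $\tau(G)$.* We use (13), (16) and $ab=m^2-k^2$. Since $\sigma\le E+1$ and $|s|=O(1+\sqrt E)$, the error terms satisfy
$$g(d)k^2/m^2=O(d^2k^2/m)=o(dk^2),$$
$$(k+1)\sigma\le o(mE)+O(d(k+1)),$$
$$dk|s|=O(dk)+O\big(\sqrt{d/m}\,\sqrt{dk^2\cdot mE}\big)=O(dk)+o(dk^2+mE).$$
Therefore
$$\frac{2\tau(G)}{m^2}\ge g(d)+mE-o(mE+dk^2)-O(d(k+1)).$$

Comparing this with (19) and using $\tau(G)\le h(n,q)$, we get
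$$(1-o(1))\big(mE+dk^2/4\big)\le O(d(k+1)).$$
Hence $k=O(1)$, and then $E=O(d/m)=o(1)$. ∎

### Step 3. Integrality

Put $y=\langle d\rangle\in[0,\frac12]$. At $(u,z)=(d,s)$, the two sides of (14) differ by at most $E=o(1)$. Their difference is continuous and $1$-periodic in $u$, and $s$ is bounded. By compactness and the definition of $E$,
$$|s|=y+o(1),\qquad\sigma=2y-4y^2+o(1).\tag{20}$$
Now $R=o(1)$, so (4) and (8) give
$$\beta-\mu-q\ \ge\ \tfrac12k^2+ks-k_0^2-y+\tfrac32y^2-o(1).\tag{21}$$
Since $\frac12k^2+ks\ge-\frac12s^2$, the right side is at least
$$-\tfrac14-y+y^2-o(1)\ge-\tfrac12-o(1).$$
The left side is an integer, so
$$\beta\ge q+\mu.\tag{22}$$

Suppose in addition that $\ell\ge1$ and $e_1\ge e_2$. Then (4) gives $s\ge-o(1)$, so $s=y+o(1)$. As $k\ge1$, we have $ks-y\ge-o(1)$. By (9), the right side of (21) is then at least $\ell-\frac12-o(1)$. Thus
$$\beta-\ell\ge q+\mu\qquad\text{if }\ell\ge1\text{ and }e_1\ge e_2.\tag{23}$$

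### Step 4. Balancing the parts

We show that
$$\Phi(a,b;e_1,e_2)\ge h(n,q+\mu),\quad\text{with strict inequality if }\ell\ge1.\tag{24}$$
For $\ell=0$, this follows from (22) and (6). Let $\ell\ge1$, and put $a'=a-\ell=\lceil m\rceil$ and $b'=b+\ell=\lfloor m\rfloor$.

**Case 1: $e_1<e_2$.** Put
$$p_1=p(a,e_1),\quad p_2=p(b,e_2),\quad p_1'=p(a',e_1),\quad p_2'=p(b',e_2).$$
By monotonicity, $p_1\le p_2$. Away from breakpoints, $-\partial p/\partial z=\binom{\lfloor2e/z\rfloor+1}2$, which is nondecreasing in $e/z$. Integrating over $[a',a]$ and over $[b,b']$ gives
$$0\le p_1'-p_1\le p_2-p_2'.$$

Let $\gamma(z)=z(z-2)$. Then $\gamma(b')\le\gamma(a')$ and $0\le\gamma(b')-\gamma(b)\le\gamma(a)-\gamma(a')$. Hence
$$\gamma(b')p_1'+\gamma(a')p_2'\le\gamma(b')p_1+\gamma(a')p_2\le\gamma(b)p_1+\gamma(a)p_2.$$
On passing from $(a,b)$ to $(a',b')$, the other terms of $\Phi$ change by $\ell\big(\binom{e_1}2-\binom{e_2}2\big)<0$. So
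$$\Phi(a,b;e_1,e_2)>\Phi(a',b';e_1,e_2)\ge h(n,\beta),$$
and (24) follows from (22) and (6).

**Case 2: $e_1\ge e_2$.** Here $d_1=d+y+o(1)$ and $d_2=d-y+o(1)$. Both numbers $d\pm y$ lie in $[\lfloor d\rfloor,\lfloor d\rfloor+1]$. Along a subsequence we may therefore write
$$d_i=j+\xi_i+o(1),$$
with an integer $j=j(n)\ge0$ and constants $0\le\xi_2\le\xi_1\le1$. We may assume that $\xi_1>0$: otherwise $j\ge1$, because $d=\Omega(1)$, and we replace $j$ by $j-1$. Note that
$$j=O(d),\qquad e_1-e_2=my+o(m),\qquad e_2\ge mj/2-o(m).$$

Take nearly constant sequences of lengths $a,b$ and sums $2e_1,2e_2$. Within this case, $\Psi,P_1,P_2$ refer to these sequences, so $\Psi=\Phi(a,b;e_1,e_2)$. Their entries lie in $[j-1,j+2]$, and all but $o(n)$ of them lie in $\{j,j+1\}$. Moreover, $\Omega(n)$ entries of the first sequence equal $j+1$. By (2),
$$P_1-P_2=2j(e_1-e_2)-2k\binom{j+1}2+o(n)=2jmy+o(md).$$

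Put $u=\lceil\ell j/2\rceil\le\ell j$, and modify the sequences as follows.

1. Lower $2\ell$ entries of the first sequence from $j+1$ to $j$.
2. Transfer $\ell$ entries with sum $2u$ from the first sequence to the second. All of them equal $j$, except for one equal to $j+1$ if $\ell j$ is odd.

The new lengths are $a',b'$, and the new half-sums are $e_1-\ell-u$ and $e_2+u$. The sum $P_1+P_2$ drops by $2\ell j$, and each $P_i$ changes by $O(d^2)$.

To find the effect on $\Psi$, rewrite it as
$$\Psi=m\binom\beta2+(3m-8)e_1e_2+(m^2-2m+k^2)(P_1+P_2)-kZ,$$
where
$$Z=\binom{e_1}2-\binom{e_2}2+(2m-2)(P_1-P_2).$$
Both before and after the modification, we have $P_1+P_2=O(md^2)=o(m^2d)$ and
$$Z=m^2\big(\tfrac12yd+4jy\big)+o(m^2d).$$
Up to errors $o(m^2d)$, the changes in the four terms of $\Psi$ are therefore at most
$$-\ell m^2d,\qquad 3\ell m^2j\big(y-\tfrac12\big),\qquad-2\ell m^2j,\qquad\ell m^2\big(\tfrac12yd+4jy\big).$$
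Since $y\le\frac12$, their sum is at most $-\frac34\ell m^2d$. So $\Psi$ strictly decreases, and hence $\Phi(a,b;e_1,e_2)>h(n,\beta-\ell)$. Now (24) follows from (23) and (6).

### Step 5. Conclusion

Let $\Psi$ again refer to the degree sequences of $H_1,H_2$. If $\mu=1$, then (13), (24), (6) and (18) give
$$\tau(G)\ge h(n,q)+q\lfloor m\rfloor-o(m^2d)>h(n,q),$$
a contradiction. So $\mu=0$ and $G=H_1\vee H_2$. Therefore
$$h(n,q)\ge\tau(G)\ge\Psi\ge\Phi(a,b;e_1,e_2)\ge h(n,q),$$
and equality holds throughout. By (24), $\ell=0$. By (22) and (6), $\beta=q$. Moreover, $H_1,H_2$ are nearly regular, and $(e_1,e_2)$ attains the minimum in (1).

It remains to exclude triangles in $H_1$; the argument for $H_2$ is symmetric. Suppose that $H_1$ contains a triangle.

If $e_2>0$, this triangle and an edge of $H_2$ span a bowtie not counted by $\Psi$. This contradicts $\tau(G)=\Psi$.

If $e_2=0$, then $e_1=as\le(\frac12+o(1))m$ by (20). In the degree sequences, lower the entries of two vertices of the triangle by one, and raise two entries of the second sequence from $0$ to $1$. This keeps $e_1+e_2=q$ and changes $\Psi$ by at most
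$$(2n-8-b)(e_1-1)-2b(b-2)\le\big(-\tfrac12+o(1)\big)m^2<0.$$
This contradicts $\Psi=h(n,q)$.

So $G$ is one of the graphs described in Theorem 1. Every sequence with $q=o(n^2)$ has a subsequence on which either $q=o(n)$ or $q=\Omega(n)$. Together with Section 4, this completes the proof of Theorem 1. ∎
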